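\documentclass{llncs}
\title{Conservative Valued CSP above LP is Fixed-Parameter Tractable or Hard at Gap Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newtheorem{cclaim}{Claim}
\usepackage{amsmath,amssymb}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}
\maketitle

\begin{abstract}
Given a sum of local cost functions over a finite domain, is there an
assignment whose cost exceeds the value of the basic linear programming
relaxation by at most $k$? Almost 2-SAT and Vertex Cover above LP are
fixed-parameter tractable special cases of this question. We determine
its complexity for every finite domain and every set of integer cost
functions that may be combined with arbitrary unary costs. Either the
problem can be solved in time $4^kN^{O(1)}$, where $N$ is the input
length, or it is NP-hard already for $k=0$. The second case occurs
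exactly when the faces of the cost functions define the 1-in-3
relation. On the Boolean domain, the first case occurs exactly when
each cost function becomes submodular after negating some of its
arguments.
\end{abstract}

\section{Introduction}
Suppose that we minimize a sum of integer cost functions, each depending
on some variables over a finite domain. Can we decide efficiently
whether the optimum is within $k$ of the basic linear programming (LP)
bound? This is the \emph{valued constraint satisfaction problem (VCSP)
above LP}. The question goes back to the algorithm of Razgon and
O'Sullivan for Almost 2-SAT \cite{RO}, whose search tree is bounded by
the gap between the budget and a polynomially computable lower bound.
With an LP as the lower bound, this idea became a standard way to prove
fixed-parameter tractability (FPT). Several sufficient conditions for
it to work are known. As far as we know, the problems that are FPT above
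LP have not been characterized, even on the Boolean domain.

In this paper we characterize them for all \emph{conservative} languages,
that is, whenever arbitrary unary costs are allowed. Call the set of
minimizers of a cost function, after unary costs have been added to it,
a \emph{face} of this function. We prove the following dichotomy for
every finite domain and every language $\Gamma$, finite or infinite. If
the faces of the functions of $\Gamma$ define the 1-in-3 relation, then
it is NP-hard to decide whether the LP bound is attained. Otherwise the
problem can be solved in time $4^kN^{O(1)}$. Thus, unless P=NP, a
polynomial algorithm for gap zero exists only if a single-exponential
algorithm for every gap does.

The result has two limits. It does not improve the running time for
Almost 2-SAT itself, for which better bases than 4 are known. It also
does not classify languages without free unary costs. That question
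overlaps with the parameterized classification of MinCSP over all finite
domains, which we do not resolve.

\subsection{Overview of the algorithm}
LP-guided branching needs two properties of the relaxation. Its value
should be \emph{half-integral}, and it should be \emph{persistent}: what
an optimal LP solution decides integrally can be kept in an optimal
assignment. Our tractable languages need not have either property.
For example, impose the relation
\[
R=\{(0,0),(1,1),(1,2),(2,1)\}
\]
on the three sides of a triangle. Let value 1 cost 4, let value 2 cost 0,
and let value 0 cost 7 at one variable and 0 at the other two. The LP
optimum is 6 and gives no weight to value 0. The only optimal assignment
is all-zero and costs 7. Nevertheless, $\{R\}$ is tractable above LP
(Section \ref{sec:main}). Accordingly, the algorithm has two parts.

The first part removes the obstacles of this kind. Some faces of a
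constraint are graphs of maps from the values of one variable to the
values of another. We compose these maps and record how they partition
the values of each variable. If the partitions with two classes separate
all the values of every variable, the instance is called \emph{binary}.
We prove that every other instance, once it is locally consistent, has
a \emph{module}. This is a group of variables which enter prescribed
sets of values all together, and whose choices inside these sets do not
interact with the remaining variables. In the example, the sets are
$\{1,2\}$. The choices inside a module can be optimized separately,
without increasing the parameter. This part makes no assumption on the
language.

The second part treats binary instances. Here values are encoded by
bits. The absence of the 1-in-3 relation implies that every face is
closed under bitwise majority. From this we derive half-integrality and
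persistence. We then branch on a bit, and the gap drops by at least
$1/2$ between consecutive branchings.

\subsection{Related Work}
The gap measure of \cite{RO} follows the work of Chen, Liu and Lu
\cite{CLL} on multiway cut. LP-guided branching was developed by
Guillemot \cite{Guillemot} and by Cygan et al.\ \cite{CPPW}, who obtained
base 4 for Almost 2-SAT. Lokshtanov et al.\ \cite{LNRRS} obtained base
$2.3146$ through Vertex Cover above LP, and Garg and Philip \cite{GP}
went above a stronger bound for Vertex Cover. Closest to our work is
that of Iwata, Wahlstr\"om and Yoshida \cite{IWY}. They show that
suitable discrete relaxations, notably bisubmodular and $k$-submodular
ones, give algorithms parameterized by the relaxation gap. Our branching
step is the one used in this line of work. What is new is the proof
that, after the elimination of modules, it applies to every conservative
language that is not hard at gap zero.

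Half-integrality and persistence go back to Nemhauser and Trotter
\cite{NT}. See \cite{HMNT} for integer programs with two variables per
inequality and \cite{Kolmogorov} for Boolean functions of higher arity.
It is well known that the LP is tight exactly when a CSP on the tuples
selected by a dual optimum is satisfiable; see the survey \cite{Werner}.
Our hardness proof uses this observation. Our modules are inspired by
Gallai's decomposition of comparability graphs \cite{Gallai}. Lemma
\ref{square} is a form of the fact that conservative median algebras are
chains or squares \cite{CMT}.

Earlier classifications concern other questions. Kolmogorov and
\v{Z}ivn\'y \cite{KZ} determined which conservative VCSPs are in P.
Kolmogorov, Thapper and \v{Z}ivn\'y \cite{KTZ} determined the languages
for which the basic LP is always tight. Kim et al.\ \cite{KKPW}
classified Boolean MinCSP parameterized by the number of violated
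constraints. Kozik and \v{Z}ivn\'y \cite{KoZ} recently studied the
approximability of CSPs with unary costs and a conservative majority
polymorphism. Our proofs use none of these classifications.

\subsection{Structure of the Paper}
Section 2 fixes the terminology. Section 3 proves the theorems on
modules and on binary instances. Section 4 describes and analyzes the
algorithm. Section 5 proves the hardness result, states the dichotomy
and derives its consequences.

\section{Terminology}

\subsection{Instances and the linear program}
We fix a finite domain $D$. A \emph{cost function} is a map
$f:D^r\to\mathbb{Z}\cup\{\infty\}$ with at least one finite value. In the
input it is given by its tuples of finite cost and their costs. A
\emph{language} $\Gamma$ is a set of cost functions.

An \emph{instance} $I$ over $\Gamma$ consists of a set $V$ of variables,
an arbitrary function $u_v:D\to\mathbb{Z}\cup\{\infty\}$ for each
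$v\in V$, and a multiset of \emph{constraints} $C=(f_C;v_1,\dots,v_r)$
with $f_C\in\Gamma$. A variable may occupy several \emph{positions} of a
constraint. We regard $u_v$ as one more constraint, of arity 1. The
\emph{list} of $v$ is $L_v=\{a: u_v(a)<\infty\}$. To \emph{delete} a value
means to set its unary cost to $\infty$. The set $T_C$ of \emph{allowed}
tuples consists of the tuples of $L_{v_1}\times\dots\times L_{v_r}$ on
which $f_C$ is finite. The cost of an assignment is the sum of the costs
of all constraints. An assignment of finite cost is \emph{feasible}, and
$\OPT(I)$ is the least cost.

A \emph{weighting} $\lambda$ of $C$ gives non-negative real weights to the
tuples of $T_C$. Its \emph{mass} is $\sum_t\lambda(t)$, its \emph{cost} is
$\sum_t\lambda(t)f_C(t)$, and its \emph{marginal} at position $i$ is the
map $a\mapsto\sum_{t:t_i=a}\lambda(t)$. An \emph{LP solution} consists of
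a probability distribution $\mu_v$ on each list $L_v$ and, for each
constraint $C$, a weighting $\lambda_C$ whose marginal at every position
$i$ is $\mu_{v_i}$. Its cost is the total cost of these weightings. The
least such cost is $\LP(I)$, with $\LP(I)=\infty$ if there is no solution.
Clearly $\LP(I)\le\OPT(I)$, and deleting values decreases neither number.

\emph{Propagation} repeatedly deletes a value $a$ from $L_v$ if some
constraint has $v$ at a position $i$ and has no allowed tuple with
$t_i=a$. An instance is \emph{consistent} if its lists are non-empty,
propagation deletes nothing, and, for every $v$ and $a\in L_v$, setting
$L_v=\{a\}$ and propagating empties no list. In polynomial time we can
either make an instance consistent without losing a feasible assignment,
or find that it has none.

\subsection{Faces and edges}
A \emph{unary sum} is a function $h(t)=\sum_i h_i(t_i)$ with real $h_i$. A
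\emph{box} is a product of subsets of $D$.

\begin{definition}
A face of a cost function $f$ is the set of minimizers of $f+h$ for some
unary sum $h$. A face of a constraint $C$ is a face of $f_C$ contained in
$T_C$. An edge is a face with two tuples. It changes the positions at
which these tuples differ.
\end{definition}

Every face is obtained from a rational $h$. The minimizers of $f_C+h$
among the allowed tuples in a box form a face of $C$, if there are any
such tuples, because values outside the box can be penalized. The faces
of $u_v$ are all non-empty subsets of $L_v$.

Encode a tuple $t$ by the indicators of the events $t_i=a$, together with
$f(t)$. The faces of $f$ are then the vertex sets of the lower faces of a
polytope. We use the following standard facts \cite{Schrijver}.
\begin{description}
\item[(F1)] The minimizers of a unary sum within a face form a face. In
particular, so does a non-empty intersection of a face with a box.
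\item[(F2)] Any two tuples of a face are joined by a path of edges
contained in this face.
\item[(F3)] Among the cheapest weightings with given feasible marginals of
positive mass, there is one whose support is a face (strict
complementarity). Weightings supported in one face and having equal
marginals have equal cost.
\item[(F4)] If $\LP(I)<\infty$, there are faces $F_C$ of the constraints
such that an LP solution is optimal if and only if each $\lambda_C$ is
supported in $F_C$ (complementary slackness).
\end{description}

\subsection{The problem and the criterion}
The input of \emph{VCSP$(\Gamma)$ above LP} is an instance $I$ over
$\Gamma$ and an integer $B$. The output is an optimal assignment if
$\OPT(I)\le B$, and `NO' otherwise. The parameter is the \emph{gap}
$k=B-\LP(I)$. If $k<0$, the answer is `NO'.

\begin{definition}
The face language of $\Gamma$ consists of all faces of the functions of
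$\Gamma$ and all non-empty subsets of $D$. A 1-in-3 relation is a relation
\[
\{(b_1,a_2,a_3),\ (a_1,b_2,a_3),\ (a_1,a_2,b_3)\}
\quad\text{with } a_i\neq b_i \text{ for } i=1,2,3.
\]
The language $\Gamma$ is 1-in-3-free if no such relation is definable by
an existentially quantified conjunction of relations of its face
language.
\end{definition}

\section{VCSP above LP: related theorems}
Throughout this section $I$ is a consistent instance.

\subsection{Basic Lemmas}
A face of $C$ is an \emph{$i$-section} if its tuples have pairwise
distinct values at position $i$. It is \emph{full} if all values of
$L_{v_i}$ occur there. By (F1), a non-empty subset of an $i$-section is an
$i$-section.

\begin{lemma}\label{sections}
Let $i$ be a position of a constraint $C$.
\begin{enumerate}
\item An $i$-section contained in a box $P$ extends to an $i$-section
contained in $P$ that has the same values at position $i$ as
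$T_C\cap P$. In particular, every $i$-section extends to a full one.
\item Every face $F$ contains an $i$-section that has the same values at
position $i$ as $F$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Let $g=f_C+h$, where $h$ is a unary sum. Divide $T_C\cap P$
into \emph{fibers} according to the value at position $i$. After a small
generic change of $h$, each fiber has a unique minimizer, which was also
a minimizer before the change. Adjust $h_i$ so that all the fibers have
the same minimum. These minimizers now form a face, and hence an
$i$-section.

For the first statement, start with a function $g$ whose minimizers are
the given section. Each of its tuples is the unique minimizer of its
fiber and is therefore selected. For the second, let $P=D^r$, start with
a function whose minimizers are $F$, and keep only the fibers that meet
$F$. $\blacksquare$

\begin{lemma}\label{separate}
Let $g$ be the restriction of $f_C$ to a non-empty set $T=T_C\cap P$,
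where $P$ is a box, and put $g=\infty$ outside $T$. Partition the
positions into $J$ and $K$. Suppose that no edge in $T$ changes both a
position of $J$ and a position of $K$. Then $T$ is the product of its
projections to $J$ and $K$, and on $T$ we have $g(s,t)=g_J(s)+g_K(t)$ for
some functions $g_J$ and $g_K$.
\end{lemma}

{\bf Proof.} Call a unary sum $h_K$ on $K$ \emph{generic} if $g+h_K$ takes
different values at the two ends of every edge in $T$ that changes a
position of $K$. This excludes finitely many hyperplanes. Fix a generic
$h_K$, and let $h_J$ be any unary sum on $J$. The face minimizing
$g+h_J+h_K$ contains no edge that changes $K$, since $h_J$ is constant on
such an edge. By (F2), all the tuples of this face have the same
$K$-part. A small change of $h_J$ can only shrink the face. Hence the
$K$-part is a locally constant function of $h_J$, and so it is constant.

Let $s$ belong to the projection of $T$ to $J$. Choose $h_J$ to penalize
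heavily every deviation from $s$. We see that $t\mapsto g(s,t)+h_K(t)$ has
a unique minimizer, which does not depend on $s$. Consequently, the
continuous piecewise linear functions
\[
\varphi_s(h_K)=\min_t\,\bigl(g(s,t)+h_K(t)\bigr)
\]
have the same gradient at all generic points, so any two of them differ
by a constant. Now fix $t$, and let $h_K$ be $\theta$ times the Hamming
distance from $t$. As $\theta\to\infty$, we have
$\varphi_s(h_K)\to g(s,t)$. Thus $g(s,t)$ and $g(s',t)$ are finite for the
same $t$, and their difference does not depend on $t$. $\blacksquare$

\subsection{Transfers and patterns}
A full $i$-section of $C$ and a position $j$ define the map $t_i\mapsto t_j$
from $L_{v_i}$ to $L_{v_j}$. We call it an \emph{elementary transfer} from
$v_i$ to $v_j$.

\begin{definition}
A transfer from $v$ to $w$ is a composition of elementary transfers along
a sequence of variables from $v$ to $w$. The identity is a transfer from
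$v$ to $v$. A pattern of $v$ is the partition of $L_v$ into the non-empty
fibers of a transfer from $v$. A split is a pattern with two classes.
\end{definition}

The graph of a transfer is definable in the face language. A pattern is
\emph{trivial} if it has one class and \emph{discrete} if all its classes
are singletons. It is \emph{maximal} if it is non-trivial and no strictly
coarser pattern is non-trivial. Two values of $v$ are in the same
\emph{block} if no maximal pattern separates them. If $|L_v|\ge2$, a
maximal pattern exists, so every block is a proper subset of $L_v$.

All patterns can be computed in polynomial time. A constraint has at
most $|T_C|^{|D|}$ candidates for a full $i$-section, and each can be
tested by linear programming. We start from the discrete partitions and
pull partitions back along elementary transfers until nothing new
appears.

\begin{lemma}\label{back}
If a transfer $\kappa$ from $v$ to $w$ is injective on a non-empty set
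$X\subseteq L_v$, then there is a transfer $\rho$ from $w$ to $v$ with
$\rho\kappa(a)=a$ for all $a\in X$.
\end{lemma}

{\bf Proof.} It suffices to treat an elementary transfer, from position
$i$ to position $j$. The tuples of its section with $t_i\in X$ form a
$j$-section. Extend it to a full $j$-section by Lemma \ref{sections}.
$\blacksquare$

\begin{lemma}\label{blocks}
A transfer maps every block into a block.
\end{lemma}

{\bf Proof.} Let $\kappa$ be a transfer from $v$ to $w$. Suppose that
$\kappa(a)$ and $\kappa(b)$ are separated by a maximal pattern $\alpha$ of
$w$, given by a transfer $\sigma$. The pattern $\beta$ of $\sigma\kappa$
separates $a$ from $b$. We show that $\beta$ is maximal.

Otherwise some transfer $\nu$ from $v$ has a non-trivial pattern strictly
coarser than $\beta$. Let $X$ contain one value from each class of
$\beta$. Then $\nu$ is neither injective nor constant on $X$. By Lemma
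\ref{back}, there is a transfer $\rho$ such that $\rho\sigma\kappa$ is the
identity on $X$. The values of $\kappa(X)$ lie in distinct classes of
$\alpha$, and $\nu\rho\sigma$ is neither injective nor constant on them.
So the pattern of $\nu\rho\sigma$ is non-trivial and strictly coarser than
$\alpha$, a contradiction. $\blacksquare$

A variable is \emph{binary} if any two of its values are separated by a
split. This includes variables with one value. It is \emph{rigid} if it
has at least three values and each of its patterns is trivial or
discrete. An instance is \emph{binary} if all its variables are.

\begin{lemma}\label{types}
A variable whose blocks are singletons is binary or rigid.
\end{lemma}

{\bf Proof.} If all maximal patterns are splits, the variable is binary.
So let $\alpha$ be a maximal pattern with at least three classes, given by
a transfer $\sigma$. We show that every non-trivial pattern refines
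$\alpha$. Then $\alpha$ is the only maximal pattern, so it is discrete,
and the variable is rigid.

Suppose that a transfer $\nu$ has $\nu(a)=\nu(b)$ for values $a,b$ in
different classes of $\alpha$. Let $X\ni a,b$ contain one value from each
class of $\alpha$, and choose $\rho$ such that $\rho\sigma$ is the identity
on $X$. The pattern of $\nu\rho\sigma$ is strictly coarser than $\alpha$
and hence trivial. Thus $\nu$ is constant on $X$. Varying $X$, we get
$\nu(c)=\nu(a)$ for every $c$ outside the classes of $a$ and $b$. Fix such
a $c$ and repeat the argument with the pairs $a,c$ and $b,c$. It follows
that $\nu$ is constant. $\blacksquare$

\begin{lemma}\label{bijection}
Suppose that a full $i$-section of $C$ defines a bijection
$\kappa:L_{v_i}\to L_{v_j}$, and that no pattern of $v_i$ has exactly
$|L_{v_i}|-1$ classes. Then $t_j=\kappa(t_i)$ for every $t\in T_C$.
\end{lemma}

{\bf Proof.} Suppose that $t_i=c$ and $t_j\neq\kappa(c)$. Let $P$ be the
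box that excludes only the value $\kappa(c)$ at position $j$. It contains
$t$, and it contains the given section without its tuple for $c$. By
Lemma \ref{sections}, this smaller section extends within $P$ to a full
$i$-section. The resulting transfer to $v_j$ takes exactly $|L_{v_i}|-1$
values, a contradiction. $\blacksquare$

\subsection{Modules}
Let $U\subseteq V$ be non-empty, and let $M=(M_u)_{u\in U}$ be a family of
sets $M_u\subseteq L_u$ with $|M_u|\ge2$. A position is \emph{inner} if its
variable is in $U$, and \emph{outer} otherwise. For a constraint $C$, let
$P_C$ be the box that has the sets $M_u$ at the inner positions and the
lists at the outer ones.

\begin{definition}
The family $M$ is a module if the following conditions hold.
\begin{description}
\item[(M1)] A feasible assignment $x$ has $x_u\in M_u$ for all $u\in U$ or
for none. In the former case we call $x$ active.
\item[(M2)] Each box $P_C$ contains an allowed tuple, and no edge in $P_C$
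changes both an inner and an outer position.
\end{description}
\end{definition}

The \emph{inner instance} $I_M$ has the variables of $U$, with their lists
reduced to $M_u$, and a copy of every constraint $C$ that has an inner
position. In this copy, each outer position $j$ is occupied by a new
variable with list $\{t^C_j\}$ and unary cost 0, where $t^C$ is a fixed
tuple of $T_C\cap P_C$. Note that $I_M$ is again an instance over
$\Gamma$.

\begin{theorem}\label{findmodule}
If $I$ is not binary, we can find in polynomial time a module of one of
the following two kinds.
\begin{enumerate}
\item $M_u\neq L_u$ for all $u\in U$.
\item $I_M$ has at most $|D|$ feasible assignments, and they can be listed
in polynomial time.
\end{enumerate}
\end{theorem}

{\bf Proof.} Assume first that some block has at least two values. Call a
change between two distinct values \emph{small} if they lie in one block.

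\begin{cclaim}\label{small}
If an edge makes one small change, then all its changes are small.
\end{cclaim}

{\bf Proof.} Let the small change be at position $i$. The edge is an
$i$-section. Extend it to a full one and apply Lemma \ref{blocks}.
$\square$

Form a graph whose nodes are the pairs $(v,A)$, where $A$ is a block of
$v$ with $|A|\ge2$. Link $(v_i,A)$ and $(v_j,A')$ if an edge of some
constraint $C$ changes position $i$ within $A$ and position $j$ within
$A'$.

\begin{cclaim}\label{sync}
For such a link, every $s\in T_C$ has $s_i\in A$ if and only if
$s_j\in A'$.
\end{cclaim}

{\bf Proof.} By symmetry, it suffices to rule out $s_j\in A'$ and
$s_i\notin A$. Let $\{t,t'\}$ be the edge giving the link. Apply Lemma
\ref{sections} in the box that restricts position $j$ to $A'$. We obtain
an $i$-section containing $t$, $t'$ and a tuple $s'$ with $s'_i=s_i$ and
$s'_j\in A'$. One of $t,t'$, say $t$, differs from $s'$ at position $j$.
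The edge $\{t,s'\}$ makes a small change at $j$ and a change at $i$ that
is not small. This contradicts Claim \ref{small}. $\square$

Take a connected component of the graph, a node $(v,A)$ in it, and a
value $a\in A$. Set $L_v=\{a\}$ and propagate. By Claim \ref{sync}, the
resulting list of $w$ is contained in $A'$ for every node $(w,A')$ of the
component. By consistency, these lists are non-empty. Hence each
variable occurs in at most one node of the component, and the component
is a family $(M_u)_{u\in U}$. The same propagation shows that each $P_C$
contains an allowed tuple. Claim \ref{sync} gives (M1). If an edge in
$P_C$ changes an inner position, then by Claim \ref{small} each of its
changes takes place within a node of the component. So it changes no
outer position, and (M2) holds. This is a module of the first kind.

Assume now that all blocks are singletons. By Lemma \ref{types}, every
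variable is binary or rigid, and some variable is rigid. Suppose that an
edge changes positions $i$ and $j$, and that $v_i$ is rigid. Extend the
edge to a full $i$-section. Its transfer $\kappa$ to $v_j$ is not constant,
so it is injective. If $v_j$ were binary, one of its splits would pull
back to a split of $v_i$, which is impossible. So $v_j$ is rigid. By
symmetry the two lists have equal size. Lemma \ref{bijection} now shows
that the constraint forces $t_j=\kappa(t_i)$.

Link two variables whenever an edge changes positions occupied by them.
Let $U$ be the component of a rigid variable, and put $M_u=L_u$. Conditions
(M1) and (M2) are immediate. The value of one variable of $U$ determines
all the others through the bijections. This is a module of the second
kind. $\blacksquare$

\begin{theorem}\label{usemodule}
Let $M$ be a module, let $\LP(I)\le B$, and put
\[
B'=\lfloor \LP(I_M)+B-\LP(I)\rfloor .
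\]
If $I_M$ has an optimal assignment $y$ of finite cost at most $B'$, delete
$M_u\setminus\{y_u\}$ from $L_u$ for all $u\in U$. Otherwise delete $M_u$
from $L_u$ for all $u\in U$. If $\OPT(I)\le B$, this operation does not
change the optimum.
\end{theorem}

{\bf Proof.} Let $x$ be optimal for $I$, with $\cost(x)\le B$. If $x$ is
not active, it survives by (M1). So let $x$ be active. By (M2) and Lemma
\ref{separate}, the restriction of $x$ to $U$ gives a feasible assignment
of $I_M$. Let $c$ be its cost. By the same lemma, we may replace this
restriction by any feasible assignment of $I_M$, of cost $c'$ say. The
result is feasible for $I$ and costs $\cost(x)-c+c'$.

The replacement also works for an LP solution of $I_M$: in each
constraint, combine its distribution on the inner positions with the
values of $x$ on the outer ones. Therefore
\[
\LP(I)\le \cost(x)-c+\LP(I_M).
\]
Since $c$ is an integer, $c\le B'$. Thus the first case of the operation
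applies. Replacing the restriction of $x$ by $y$ gives an optimal
assignment that survives. $\blacksquare$

\subsection{Binary instances}
In this subsection $I$ is also binary, and $\Gamma$ is 1-in-3-free. Label
the two classes of every split by 0 and 1, and call the resulting
functions the \emph{bits} of the variable. The bits of a constraint are
those of its variables, taken once for each position. A value or a tuple
is determined by its bits, and we identify it with its bit vector. A bit
is \emph{tied} in a distribution if it equals 1 with probability $1/2$.

\begin{lemma}\label{round}
Let $F$ be a face of a constraint and let $z$ be a bit vector. Suppose
that a distribution on $F$ agrees with $z$ at each bit with probability
greater than $1/2$. Then $z\in F$.
\end{lemma}

{\bf Proof.} Suppose not. Take a minimal set $Z$ of bits such that no
tuple of $F$ agrees with $z$ on all of $Z$. For any two bits, some tuple
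agrees with $z$ on both, so $|Z|\ge3$. By minimality, for each $b\in Z$
some tuple of $F$ differs from $z$, within $Z$, exactly at $b$.

The number of disagreements with $z$ on $Z$ is a unary sum, and its
minimum on $F$ is 1. Fix three bits of $Z$. By (F1), the tuples of $F$
that have exactly one disagreement on $Z$, located at one of these three
bits, form a face. All three locations occur. Each of the three bits is
computed by a transfer with two values. Attaching the definitions of
these transfers to the face, we define a 1-in-3 relation, a
contradiction. $\blacksquare$

\begin{corollary}\label{opposite}
Every face $F$ is closed under the bitwise majority of any odd number of
tuples. Suppose moreover that a distribution has support $F$ and that
each bit is constant or tied in it. Then, for $t\in F$, the vector
$\bar t$ obtained by flipping all the tied bits belongs to $F$.
\end{corollary}

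{\bf Proof.} Both statements follow from Lemma \ref{round}. For the first,
take the uniform distribution on the given sequence of tuples. For the
second, slightly decrease the weight of $t$ and normalize.
$\blacksquare$

\begin{lemma}\label{peel}
Let $\lambda$ be a weighting of $C$ of mass at least 1, and let $z$ be a
bit vector. Suppose that, at each bit, the mass agreeing with $z$ exceeds
the mass disagreeing with $z$ by at least 1. Then $z\in T_C$, and some
weighting with the same marginals and no greater cost gives $z$ weight at
least 1.
\end{lemma}

{\bf Proof.} Among the cheapest weightings with these marginals, choose
one with the largest weight $\tau$ on $z$, where $\tau=0$ if $z\notin T_C$.
Suppose that $\tau<1$, and remove the weight on $z$. The remainder has
positive mass and a strict majority for $z$ at every bit. By (F3), we can
replace it by a weighting with the same marginals and no greater cost
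whose support is a face. By Lemma \ref{round}, this face contains $z$.
Restoring the weight $\tau$ contradicts the choice of $\tau$.
$\blacksquare$

Call a variable a \emph{square} if it has two bits $p,q$ that take all four
pairs of values on its list.

\begin{lemma}\label{square}
A square has exactly four values and exactly two splits. Each of its
patterns is trivial, a split, or discrete.
\end{lemma}

{\bf Proof.} Choose one value for each pair $(p,q)$. By Corollary
\ref{opposite}, applied to the unary constraint, the majority of any three
values is one of them. So among three values there is one that no split
separates from both others.

Consider the values with $(p,q)$ equal to $00,10,01$. Here $p$ isolates
$10$ and $q$ isolates $01$, so no bit isolates $00$. The same holds at the
other three corners. Consequently, on the four chosen values, every bit
is constant or equals $p$, $q$ or one of their negations. Any two of these
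six functions differ in at least two places. Thus replacing one chosen
value by another value with the same $(p,q)$ cannot change any bit. Since
bits determine values, there are only four values and two splits.

All variables are binary, so the pattern of any transfer is the common
refinement of the pullbacks of the splits at its target. This gives the
last statement. $\blacksquare$

\begin{theorem}\label{half}
For every optimal LP solution there is an optimal LP solution, with all
weights in $\{0,\frac12,1\}$, that preserves every constant bit of the
former. In particular, $2\LP(I)$ is an integer if it is finite.
\end{theorem}

{\bf Proof.} Let $(\mu,\lambda)$ be optimal and let $m$ be odd. Replace
each $\lambda_C$ by the distribution of the bitwise majority of $m$
independent samples from it. The new marginal at a position depends only
on the old marginal there, so we get an LP solution. By Corollary
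\ref{opposite} and (F4), it is optimal. Let $m\to\infty$ and take a limit
point. It is an optimal solution in which each bit is constant or tied,
and the originally constant bits are unchanged.

The optimal solutions with these bit probabilities form a polytope.
Project it to the coordinates $\mu$, and choose $(\mu,\lambda)$ such that
$\mu$ is a vertex of the projection. By (F3), we may assume that the
support of each $\lambda_C$ is a face.

\begin{cclaim}\label{two}
Every $\mu_v$ is supported on at most two values.
\end{cclaim}

{\bf Proof.} Otherwise two tied bits of $v$ induce different partitions of
the support of $\mu_v$. Since both are tied, $\Pr[00]=\Pr[11]$ and
$\Pr[01]=\Pr[10]$. Since the partitions differ, all four probabilities are
positive. So $v$ is a square and $\mu_v$ has full support. Let $d_v$ equal
$1$ on the values $00,11$ and $-1$ on $01,10$. It sums to zero on each class
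of each split. We show that $\mu$ can be perturbed in both directions
along $d_v$.

Let position $i$ of a constraint hold a square. Call position $j$ a
\emph{partner} of $i$ if some full $i$-section defines an injective
transfer $\kappa$ to position $j$. In that case both splits of $v_i$ are
pullbacks of splits of $v_j$. So $v_j$ is a square, and $\kappa$ is a
bijection that maps splits to splits. By Lemmas \ref{square} and
\ref{bijection}, the constraint forces $t_j=\kappa(t_i)$. Hence being
partners is an equivalence relation on the positions of the constraint
that hold squares.

Let $U$ be the set of variables connected to $v$ through partner
positions. The bijections along a closed walk compose to the identity:
otherwise fixing a value that they move and propagating would empty a
list. So they carry $d_v$ to well-defined vectors $d_u$, $u\in U$. They
also carry $\mu_v$ to $\mu_u$, so each $\mu_u$ has full support. Put
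$d_w=0$ for $w\notin U$.

Consider a constraint $C$ and a class of partner positions whose
variables are in $U$. Choose a position $i$ in this class. By Lemma
\ref{sections}, the support of $\lambda_C$ contains a full $i$-section.
Give each tuple $t$ of this section the signed weight $d_{v_i}(t_i)$. At a
partner position $j$, the marginal is $d_{v_j}$. At any other position it
is zero, since by Lemma \ref{square} the transfer to that position is
constant or has a split as its pattern. Let $e_C$ be the sum of these
signed weightings over all such classes. Its marginal at every position
$j$ is $d_{v_j}$.

For small $\varepsilon>0$, both
$(\mu\pm\varepsilon d,\lambda\pm\varepsilon e)$ are therefore LP solutions
with the same bit probabilities. Their average is optimal, so both are
optimal. This contradicts the choice of $\mu$. $\square$

By Claim \ref{two}, each $\mu_v$ is uniform on one or two values. For a
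constraint $C$, take $t$ in the support of $\lambda_C$. By Corollary
\ref{opposite}, $\bar t$ is in the support too. Giving weight $1/2$ to each
of $t$ and $\bar t$ produces the same marginals as $\lambda_C$ and, by
(F3), the same cost. $\blacksquare$

\begin{theorem}\label{persist}
Suppose that $I$ has a feasible assignment and that a bit is constant in
some optimal LP solution. Then this bit has the same value in some optimal
assignment.
\end{theorem}

{\bf Proof.} By Theorem \ref{half}, we may take an optimal LP solution
$(\mu,\lambda)$ in which the given bit keeps its value and every bit is
constant or tied. Let $x$ be an optimal assignment. Define $z$ to agree
with $\mu$ on the constant bits and with $x$ on the tied bits.

For each constraint, take $2\lambda_C$ and add weight 1 on the tuple
chosen by $x$. These weightings have mass 3, matching marginals, and total
cost $2\LP(I)+\OPT(I)$. At each bit, the mass agreeing with $z$ is at least
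2. By Lemma \ref{peel}, $z$ is a feasible assignment. Moreover, without
changing the marginals or increasing the cost, we can put weight at least
1 on $z$ in every constraint. After removing weight 1 from $z$, we are left
with twice an LP solution. Hence
\[
\cost(z)+2\LP(I)\le 2\LP(I)+\OPT(I),
\]
and $z$ is optimal. $\blacksquare$

\section{Algorithm for VCSP above LP and its analysis}
In this section $\Gamma$ is 1-in-3-free.

\subsection{The algorithm}
{\small
$\textsc{FindOpt}(I,B)$\\
{\bf Input:} An instance $I$ over $\Gamma$ and an integer $B$.\\
{\bf Output:} An optimal assignment if $\OPT(I)\le B$, and `NO' otherwise.
\begin{enumerate}
\item Make $I$ consistent. {\bf if} this fails or $\LP(I)>B$ {\bf then}
return `NO'
\item {\bf if} every list is a singleton {\bf then} return the only
assignment
\item {\bf if} $I$ is not binary {\bf then}
\begin{itemize}
\item[3.1] Find a module $M$ by Theorem \ref{findmodule}
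\item[3.2] {\bf if} $\LP(I_M)<\infty$ {\bf then} compute $B'$ as in Theorem
\ref{usemodule} and solve $(I_M,B')$, by $\textsc{FindOpt}(I_M,B')$ for a
module of the first kind and by enumeration for one of the second kind
\item[3.3] Delete values as in Theorem \ref{usemodule} and go to Step 1
\end{itemize}
\item Choose a bit of a variable with at least two values. For $b=0,1$, let
$I_b$ be obtained by deleting the values on which this bit is not $b$
\item {\bf if} $\LP(I_b)=\LP(I)$ for some $b$ {\bf then} set
$I\leftarrow I_b$ and go to Step 1
\item Call $\textsc{FindOpt}(I_0,B)$ and $\textsc{FindOpt}(I_1,B)$. Return
the cheapest assignment found, or `NO' if both calls return `NO'
\end{enumerate}
}

\subsection{Correctness Proof}
\begin{theorem}\label{correct}
$\textsc{FindOpt}$ terminates and returns a correct answer.
\end{theorem}

{\bf Proof.} We use induction on the largest list size and, subject to
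this, on the total size of the lists. Steps 3.3, 5 and 6 delete at least
one value. The instance called on Step 3.2 has a smaller largest list,
since its module is of the first kind. So the algorithm terminates, and
we may assume that all recursive calls are correct.

Deleting values never decreases the optimum. It remains to check that the
optimum is preserved when it is at most $B$. This is clear for Step 1, and
for Step 3 it is Theorem \ref{usemodule}. On Step 5, an optimal LP solution
of $I_b$ is also optimal for $I$ and has the chosen bit constant, so Theorem
\ref{persist} applies. On Step 6, every feasible assignment belongs to one
of the two branches. Finally, the assignment returned on Step 2 costs
$\LP(I)\le B$. $\blacksquare$

\subsection{Evaluation of the runtime}
\begin{theorem}\label{runtime}
On an input of length $N$ and gap $k\ge0$, $\textsc{FindOpt}$ runs in time
$O(4^kN^c)$, where $c$ depends only on $|D|$.
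\end{theorem}

{\bf Proof.} We use induction on the largest list size $d$. For $d=1$, the
algorithm stops on Step 1 or 2. For larger $d$, consider the binary tree
formed by the calls of Step 6. Its depth is at most $|D||V|$, and each call
returns to Step 1 at most $|D||V|$ times. Apart from recursion, every step
takes polynomial time.

On Step 6, the instance is consistent and binary. By Theorem \ref{half},
its gap is a non-negative multiple of $1/2$. Both branches have a strictly
larger LP value, and later deletions cannot decrease this value. So the gap
drops by at least $1/2$ between consecutive branchings on a path. It follows
that a call at depth $j$ has gap at most
\[
k_j=k-(j-1)/2,
\]
and that $k_j\ge0$ whenever such a call exists.

By the choice of $B'$, the gap of a call on Step 3.2 is at most the current
gap. Its input has length polynomial in $N$, and its largest list has size
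less than $d$. By induction, a call at depth $j$, together with all the calls
it makes on Step 3.2, takes time $4^{k_j}N^{O(1)}$. There are at most $2^j$
calls at depth $j$, and $2^j4^{k_j}=2\cdot4^k$. Summing over the depths gives
$4^kN^{O(1)}$. The induction has at most $|D|$ levels, so the exponent depends
only on $|D|$. $\blacksquare$

\section{The Dichotomy for VCSP above LP}\label{sec:main}
We now prove the main result.

\begin{theorem}\label{main}
Let $\Gamma$ be a language over a finite domain.
\begin{enumerate}
\item If $\Gamma$ is 1-in-3-free, then VCSP$(\Gamma)$ above LP can be solved
in time $4^kN^{O(1)}$.
\item Otherwise it is NP-hard to decide whether $\OPT(I)=\LP(I)$, even when
$\LP(I)$ is an integer and all unary costs are finite.
\end{enumerate}
For finite $\Gamma$, it is decidable which case holds.
\end{theorem}

{\bf Proof.} The first statement follows from Theorems \ref{correct} and
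\ref{runtime}.

For the second, suppose that the face language defines a 1-in-3 relation.
Call $\{a_i,b_i\}$ the $i$-th \emph{sort}, and read $b_i$ as true. Fixing one
coordinate to false defines negation between the other two sorts. Two such
negations, through the third sort, copy a truth value from any sort to any
other. Hence a fixed formula $\psi(x,y,z)$ over the face language says that
$x,y,z$ are of the first sort and that exactly one of them is true.

We reduce from Positive 1-in-3 SAT, which is NP-hard \cite{Schaefer}.
Replace each clause by a copy of $\psi$ with new quantified variables.
Consider an atom of the resulting formula. If it requires $v\in S$ for a set
$S\subseteq D$, add unary cost 1 to the values outside $S$. Otherwise its
relation is the set of minimizers of $f+h$, where $f\in\Gamma$ and $h$ is a
rational unary sum. Choose a positive integer $q$ such that all $qh_i$ are
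integral. Add $q$ copies of $f$ on the variables of the atom, and add the
functions $qh_i$ to their unary costs. Call the resulting instance $I$, and
let $B$ be the sum, over all atoms, of the minimum of the cost introduced for
that atom. This is an integer.

Every LP solution costs at least $B$. An assignment costs exactly $B$ if and
only if it satisfies all the atoms. In each copy of $\psi$, choose one
satisfying assignment for each of the three choices of the true variable, and
take the uniform distribution on these three. Every original variable is then
true with probability $1/3$ in every copy. So these distributions give an LP
solution of cost $B$. Thus $\LP(I)=B$, and $\OPT(I)=\LP(I)$ if and only if the
given formula is satisfiable.

Finally, a finite language has finitely many faces, and they can be computed
by linear programming. A relation with three tuples is definable if and only
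if it is preserved by every ternary operation that preserves the face language
\cite{Geiger}. (Equality atoms can be removed by identifying variables.) This
is a finite test. $\blacksquare$

On the Boolean domain the criterion has a familiar form. Recall that $f$ is
\emph{submodular} if $f(y\wedge z)+f(y\vee z)\le f(y)+f(z)$ for all $y,z$.

\begin{theorem}\label{boolean}
A language over $\{0,1\}$ is 1-in-3-free if and only if each of its functions
becomes submodular after negating some of its arguments.
\end{theorem}

{\bf Proof.} The faces of a submodular function are closed under $\wedge$ and
$\vee$, and hence under majority. Majority commutes with negation, and it
preserves every relation defined from relations that it preserves. It does not
preserve a 1-in-3 relation. This proves the `if' part.

Conversely, let $f$ belong to a 1-in-3-free language. Consider the instance with
the single constraint $f$ on distinct variables. After propagation it is
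consistent and binary. We ignore the positions with one value, so the bits are
the remaining arguments of $f$.

Among the distributions on allowed tuples, choose one that minimizes
$\delta=\max_i|p_i-1/2|$, where $p_i$ is the probability that bit $i$ is 1. The
uniform distribution shows that $\delta<1/2$. By (F3), we may take such a
distribution $\lambda$ whose support is a face $F$. Let $\nu$ be the distribution
of the majority of three samples from $\lambda$. It is supported in $F$, and its
bit probabilities are $3p_i^2-2p_i^3$. If $\delta>0$, then, for small
$\varepsilon>0$, the distribution $(1+\varepsilon)\lambda-\varepsilon\nu$ has a
smaller value of $\delta$. Hence all bits are tied.

By Corollary \ref{opposite}, $F$ contains two complementary tuples. Negate
arguments so that these are $\mathbf 0$ and $\mathbf 1$. Adding a unary sum does
not affect submodularity, so we may assume that $f\ge0$ and
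$f(\mathbf 0)=f(\mathbf 1)=0$.

Let $y,z$ be allowed tuples. Put weight 1 on each of $y$, $z$ and $\mathbf 1$, at
total cost $f(y)+f(z)$. The bitwise majority is $y\vee z$. Apply Lemma \ref{peel}
and remove weight 1 from $y\vee z$. The remainder has mass 2. Its mass on value 1
is 2 at the bits where $y\wedge z$ is 1, and is 1 at the other bits. Add weight 1
on $\mathbf 0$. By Lemma \ref{peel}, we can now remove weight 1 from $y\wedge z$.
What is left has non-negative cost, so $f(y\vee z)+f(y\wedge z)\le f(y)+f(z)$.
$\blacksquare$

We close with some examples. By the first paragraph of the last proof, a
language is 1-in-3-free whenever its face language is preserved by a majority
operation.

Every Boolean function of two arguments satisfies the condition of Theorem
\ref{boolean}. This recovers the tractability of Almost 2-SAT and of Vertex Cover
above LP. On an ordered domain, the median preserves the faces of every function
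that becomes submodular after reversing some arguments. This covers integer
programs over a fixed range with two variables per inequality and an arbitrary
separable integer objective.

For the relation $R$ of the introduction, take the majority operation that
returns its first non-zero argument when the three arguments are distinct. Applied
to any three tuples of $R$, it returns one of them. So it preserves all faces, and
the problem is FPT above LP although its LP is not persistent.

On the hard side, the clause $x\vee y\vee z$ has a 1-in-3 face. So it is NP-hard
to decide whether the LP of 3-Hitting Set with unary costs is tight. The same holds
for uniform metric labeling with at least three labels $a,b,c$. Indeed, the function
that is 0 for $x=y$ and 1 otherwise has the face $\{(a,a),(b,b),(c,b)\}$, which
separates $a$ from $b$ and $c$. Three such faces, one for each label and with a
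common first variable, define a 1-in-3 relation.

\end{document}
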